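\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof of partial regularity for non-local minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

In this paper we give a short proof of the regularity theorem of
Caffarelli, Roquejoffre and Savin \cite{CRS}. It concerns sets
$E\subset\R^n$ which minimize the interaction with their complement,
$$\int_E\int_{\CC E}\frac{dx\,dy}{|x-y|^{n+s}},\qquad 0<s<1,$$
and it states that $\p E$ is a $C^{1,\alpha}$ hypersurface away from a
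closed set of dimension at most $n-2$.

The proof in \cite{CRS} has two parts. Flat minimizers are shown to be
regular by means of a Harnack inequality, a blow-up and a Liouville
theorem. The singular set is then estimated through an extension to
$\R^{n+1}_+$, a monotonicity formula, tangent cones and Federer's
dimension reduction. The same scheme underlies later developments (see
for example \cite{CV,DSVV}). A different approach to the first part,
valid for stationary sets, was found recently in \cite{WW}; it relies on
the monotonicity formula and on the Reifenberg theory of Naber and
Valtorta.

We use none of these tools. Each part is replaced by one comparison.

The first comparison is with a Poisson integral. At a contact point, the
Euler-Lagrange equation of a flat set depends on the distant part of $E$,
to first order, only through the length of its vertical sections. These
lengths define a function $g$, whether or not $\p E$ is a graph. We solve
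the linearized equation in a ball with exterior data $g$, and find that
the {\it same} smooth function bounds $\p E$ from above and from below,
up to a small error. Thus there is no need to prove beforehand that
$\p E$ is close to a continuous graph.

The second comparison is with translations. Minimality forces the
interaction between $(E+h)\setminus E$ and $E\setminus(E+h)$ to be
locally of order $|h|^2$. On average over $|h|<r$, a ball of radius $r$
centered at a singular point contributes at least $cr^{n-s}$ to this
interaction. Hence there is room for only $Cr^{2+s-n}$ disjoint such
balls, and the singular set has dimension at most $n-2-s$. This is more
than the theorem of \cite{CRS} asserts. It is less than the bound $n-3$
of Savin and Valdinoci \cite{SV}, which uses the whole theory of
\cite{CRS}.

Several ingredients are borrowed. The density estimate is that of
\cite{CRS}, with the iteration arranged as in \cite{DSVV}. The
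Euler-Lagrange inequality is obtained by the calibration argument of
Cabr\'e \cite{C} (see also \cite{P}). Vertically integrated heights
appear in \cite{CL,WW}, and a comparison with a harmonic replacement is
used for classical minimal surfaces in \cite{Sa}, after a Harnack
inequality. The translation estimate comes from \cite{SV} and from Cinti,
Serra and Valdinoci \cite{CSV}, where it yields flatness in low
dimensions and perimeter bounds. The latter paper also contains the
principle that a set which is almost monotone in every direction is
almost a half-space. What appears to be new is the comparison which
removes the Harnack inequality, and the use of the translation estimate
to count singular points.

The proof is divided into

a) a density estimate;

b) an Euler-Lagrange inequality with a truncated kernel;

c) regularity of flat minimizers, by comparison with a Poisson integral;

d) a count of singular points, by comparison with translations.

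\noindent Beyond basic real analysis we quote two facts: the Poisson
formula of M.~Riesz for a ball, and the compactness of the embedding of
$W^{s,1}$ into $L^1$ on a ball.

\section{\bf Definitions, notations and main result}

Let $n\ge2$ and $0<s<1$. We write $x=(x',x_n)$, and we denote by $B_r$ and
$B_r'$ the open balls of $\R^n$ and $\R^{n-1}$. All sets are Borel,
$\CC E$ is the complement of $E$, and
$$H_\nu:=\{y\cdot\nu<0\}\quad\mbox{for $|\nu|=1$},\qquad H:=H_{e_n}.$$
Positive constants depending only on $n$ and $s$ are called universal and
are denoted by $c$, $C$. We set
$$K(z):=|z|^{-n-s},\qquad L(A,B):=\int_A\int_BK(x-y)\,dy\,dx.$$

\begin{defn}
For a ball $\Omega$ let
$$\J_\Omega(E):=L(E\cap\Omega,\CC E)+L(E\setminus\Omega,\CC E\cap\Omega).$$
The set $E$ is a {\it minimizer} in $\Omega$ if
$\J_\Omega(E)\le\J_\Omega(F)$ whenever $F\setminus\Omega=E\setminus\Omega$.
\end{defn}

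In other words $\J_\Omega(E)$ is the integral of $K(x-y)$ over the pairs
$(x,y)\in E\times\CC E$ with at least one point in $\Omega$. Minimality is
preserved by complements, isometries, dilations and passage to smaller
balls. Comparing a minimizer $E$ with $E\setminus\Omega$ and with
$E\setminus A$ we obtain
\begin{equation}\label{energy}
\J_\Omega(E)\le L(\Omega,\CC\Omega)<\infty,
\end{equation}
\begin{equation}\label{sub}
L(A,\CC E)\le L(A,E\setminus A)\qquad\mbox{for all $A\subset E\cap\Omega$.}
\end{equation}
The left side of (\ref{sub}) is finite by (\ref{energy}).

As usual we change $E$ on a null set so that every point of $\overline E$
satisfies $|E\cap B_r(x)|>0$ for all $r>0$, and likewise for $\CC E$.

\begin{defn}
A point $x\in\p E\cap\Omega$ is {\it regular} if $\p E$ is a $C^1$
hypersurface near $x$. The remaining points of $\p E\cap\Omega$ form the
{\it singular set} $\Sigma$.
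\end{defn}

By definition $\Sigma$ is closed in $\Omega$. Near a regular point, $E$
occupies exactly one side of $\p E$.

\begin{thm}\label{main}{\bf Main theorem}

Let $E$ be a minimizer in $B_1$.

a) Near each regular point, $\p E$ is a $C^{1,\alpha}$ hypersurface for
every $\alpha\in(0,s)$.

b) For $0<r\le1/16$, the set $\Sigma\cap\overline B_{1/2}$ is covered by
at most $Cr^{2+s-n}$ balls of radius $2r$.

\noindent In particular $\mathcal H^{n-2}(\Sigma\cap\overline B_{1/2})=0$.
More precisely, this set is empty if $n=2$, and it has finite
$\mathcal H^{n-2-s}$ measure if $n\ge3$.
\end{thm}

\section{\bf Uniform density estimate}

\begin{thm}\label{density}
If $E$ is a minimizer in $B_r(x_0)$ and $x_0\in\overline E$, then
$$|E\cap B_r(x_0)|\ge cr^n.$$
\end{thm}

\begin{proof}
Let $0<|A|<\infty$. The ball of measure $2|A|$ centered at any $x\in A$
meets $\CC A$ in measure at least $|A|$, and on this ball
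$K(x-\cdot)\ge c|A|^{-1-s/n}$. Hence $L(A,\CC A)\ge c|A|^{1-s/n}$.

Suppose that $E$ is a minimizer in $B_1$, and take $A=E\cap B_t$ with
$1/2<t<1$. By (\ref{sub}),
$$c|E\cap B_{1/2}|^{1-s/n}\le L(A,\CC A)\le2L(A,\CC B_t)
\le C\int_{E\cap B_t}(t-|x|)^{-s}dx.$$
Integration in $t$ gives $|E\cap B_{1/2}|^{1-s/n}\le C|E\cap B_1|$. After
scaling, the ratio $V(x,\rho):=\rho^{-n}|E\cap B_\rho(x)|$ satisfies
$$V(x,\rho/2)\le CV(x,\rho)^{\frac n{n-s}}$$
whenever $E$ is a minimizer in $B_\rho(x)$. So there is a universal $c_0$
such that $V(x,\rho)\le c_0$ implies $V(x,\rho/2)\le V(x,\rho)/2$, and
therefore $V(x,2^{-k}\rho)\to0$.

If $|E\cap B_r(x_0)|\le c_0(r/2)^n$, this applies with $\rho=r/2$ at every
$x\in B_{r/2}(x_0)$. Then $E$ has no Lebesgue density point in
$B_{r/2}(x_0)$, so it is null there, contrary to $x_0\in\overline E$.
\end{proof}

\section{\bf The Euler-Lagrange inequality}

We only need the equation for the truncated kernel
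$$K_\delta:=\min\{K,\delta^{-n-s}\},$$
which is integrable and Lipschitz. We write $L_\kappa$ for the interaction
$L$ with a kernel $\kappa$ in place of $K$.

\begin{thm}\label{EL}
Let $E$ be a minimizer in $B_{2\delta}(x_0)$ and $x_0\in\overline E$.
Assume that
$$E\cap B_{2\delta}(x_0)\subset\{y_n\le\varphi(y')\},$$
where $\varphi\in C^2(B'_{2\delta}(x_0'))$, $|D^2\varphi|\le\Gamma$ for
some $\Gamma>0$, and the graph of $\varphi$ passes through $x_0$. Then
$$\int_{\R^n}(\chi_E-\chi_{\CC E})(y)\,K_\delta(y-x_0)\,dy
\ge-C\,\Gamma\delta^{1-s}.$$
\end{thm}

\begin{proof}
Assume $x_0=0$, and for $t>0$ set
$$f(y):=y_n-\varphi(y')-\Gamma|y|^2,\qquad
A:=\{y\in E\cap B_{2\delta}:\ f(y)>-t\}.$$
Then $|A|>0$ because $0\in\overline E$, and $A\subset B_{\sqrt{t/\Gamma}}$.
We take $t$ so small that $A\subset B_\delta$ and $\p_nf\ge1/2$ on $A$.

For $\eps<\delta$ the kernel $\kappa:=K_\eps-K_\delta$ is bounded and even,
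$0\le\kappa\le K$, and $\kappa=0$ outside $B_\delta$. We estimate in two
ways the integral
$$I:=\int_A\int_{B_{2\delta}}\sgn\big(f(y)-f(x)\big)\,\kappa(y-x)\,dy\,dx.$$

The pairs in $A\times A$ contribute zero, by antisymmetry. If
$y\in E\setminus A$ the sign is $-1$, and if $y\in\CC E$ it is at most $1$.
Thus
$$I\le L_\kappa(A,\CC E)-L_\kappa(A,E\setminus A).$$

On the other hand, for $x\in A$ and $|z|<\delta$, the sign of $f(x+z)-f(x)$
agrees with the odd function $\sgn(\nabla f(x)\cdot z)$ unless
$|\nabla f(x)\cdot z|\le2\Gamma|z|^2$. Since $|\nabla f(x)|\ge1/2$, this
exceptional set meets $\p B_r$ in area at most $C\Gamma r^n$. Thus
$$I\ge-C|A|\int_0^\delta\Gamma r^n\,r^{-n-s}dr=-C\,\Gamma\delta^{1-s}|A|.$$

We combine the two bounds and let $\eps\to0$. By monotone convergence,
$$L_{K-K_\delta}(A,E\setminus A)\le L_{K-K_\delta}(A,\CC E)
+C\,\Gamma\delta^{1-s}|A|<\infty.$$
Adding this to (\ref{sub}) and cancelling the terms with kernel
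$K-K_\delta$, we find
$$L_{K_\delta}(A,\CC E)\le L_{K_\delta}(A,E)+C\,\Gamma\delta^{1-s}|A|.$$
So the continuous function $(\chi_E-\chi_{\CC E})*K_\delta$ has average at
least $-C\Gamma\delta^{1-s}$ on $A$. As $t\to0$ the set $A$ shrinks to the
origin, and the theorem follows.
\end{proof}

\section{\bf Improvement of flatness}

This section contains the proof of the following regularity criterion.

\begin{thm}\label{flat}
For each $\alpha\in(0,s)$ there is $\eps_0(n,s,\alpha)>0$ with the
following property. If $E$ is a minimizer in $B_1$, $0\in\p E$ and
$$|(E\Delta H)\cap B_1|\le\eps_0,$$
then $\p E$ is a $C^{1,\alpha}$ graph near the origin.
\end{thm}

We fix $\beta:=(\alpha+s)/2$. In this section $c$ and $C$ may also depend
on $\alpha$; any other dependence is displayed. We measure flatness by one
global condition, which includes the control of $E$ at infinity.

\begin{defn}
Let $a>0$. The set $E$ is {\it $a$-flat in the direction $\nu$} if
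$$|y\cdot\nu|\le a\,(1+|y|^{1+\beta})\qquad\mbox{for all $y\in E\Delta H_\nu$.}$$
\end{defn}

Theorem \ref{flat} is obtained by iterating the next statement.

\begin{prop}\label{improve}{\bf Improvement of flatness}

There is $C_0(n,s,\alpha)$, and for each $\eta\in(0,1)$ there is
$a_0(n,s,\alpha,\eta)>0$, such that the following holds. Let $E$ be a
minimizer in $B_2$ with $0\in\p E$, which is $a$-flat in the direction
$\nu$ for some $a\le a_0$. Then there is a unit vector $\tilde\nu$ with
$|\tilde\nu-\nu|\le C_0a$ and
$$|y\cdot\tilde\nu|\le C_0a\,(\eta+|y|^{1+\beta})\qquad
\mbox{for all $y\in E\Delta H_{\tilde\nu}$.}$$
\end{prop}

\subsection{The linear equation}
Let $\sigma:=(1+s)/2$. For $z'\in\R^{n-1}$ we write $K(z')=K(z',0)$ and
$K_\delta(z')=K_\delta(z',0)$. Since $n+s=(n-1)+2\sigma$, the function
$K(z')$ is the kernel of the fractional Laplacian $(-\triangle)^\sigma$
in $\R^{n-1}$.

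For $g$ bounded and measurable in $\R^{n-1}$, define $Pg:=g$ outside $B_1'$
and
$$Pg(x'):=c_{n,s}\int_{|y'|>1}\left(\frac{1-|x'|^2}{|y'|^2-1}\right)^{\sigma}
\frac{g(y')}{|x'-y'|^{n-1}}\,dy'\qquad\mbox{for $x'\in B_1'$.}$$
The classical result of M.~Riesz \cite{R} (see \cite{B} for a proof in all
dimensions) is that, for a suitable $c_{n,s}>0$, we have $P1=1$, the
function $Pg$ is smooth in $B_1'$, and
\begin{equation}\label{riesz}
\mathrm{p.v.}\int_{\R^{n-1}}\big(Pg(y')-Pg(x')\big)K(y'-x')\,dy'=0
\qquad\mbox{for $x'\in B_1'$.}
\end{equation}
This is often stated for continuous $g$; it extends to bounded $g$ by
dominated convergence. We record two consequences of the formula.

\smallskip
(P1) {\it If $|g(y')|\le3(1+|y'|^{1+\beta})$, then $|Pg|\le C$ in $B_1'$ and
$\|Pg\|_{C^2(B'_{1-\theta})}\le C(\theta)$ for $0<\theta<1$.}

Indeed, the data in $B_2'$ contribute a bounded amount because $P1=1$, and
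outside $B_2'$ the kernel is at most $C|y'|^{-n-s}$, which is integrable
against $|y'|^{1+\beta}$ since $\beta<s$. For the derivatives we
differentiate the kernel.

\smallskip
(P2) {\it The function $w_\tau:=P\chi_{\{1\le|y'|<1+\tau\}}$ is
nonnegative, tends to $0$ uniformly in $B'_{1/2}$ as $\tau\to0$, and for
fixed $\tau$ tends to $1$ uniformly as $|x'|\uparrow1$.}

The last assertion holds because
$1-w_\tau=P\chi_{\{|y'|\ge1+\tau\}}\le C(\tau)(1-|x'|^2)^\sigma$ in $B_1'$.

\subsection{Proof of Proposition \ref{improve}}
Assume $\nu=e_n$. We use a small $\delta$ and a large $R\ge4$. The
parameters will be chosen in the order $\delta$, $R$, $a_0$, all depending
on $\eta$.

\smallskip
{\it Step 1: The height function.} Define
$$g(y'):=\frac1a\int_\R\big((\chi_E-\chi_H)\chi_{B_R}\big)(y',t)\,dt.$$
If $a$ is small depending on $R$, the points of $(E\Delta H)\cap B_R$ satisfy
$|y_n|<1$, and therefore $|y_n|\le3a(1+|y'|^{1+\beta})$. So $g$ is bounded
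and satisfies the hypothesis of (P1). Let
$$v:=Pg,\qquad Z:=B_1'\times(-1,1).$$
There is a constant $\Lambda=\Lambda(n,s,\alpha)$, independent of $R$, such
that
\begin{equation}\label{Lambda}
|v|\le\Lambda\quad\mbox{in $B_1'$},\qquad
|y_n|\le\Lambda a\quad\mbox{in $(E\Delta H)\cap Z$}.
\end{equation}
We assume $\Lambda a\le1/2$.

\smallskip
{\it Step 2: Linearization.} If $|x'|<1$ and $|x_n|\le\Lambda a$, then
\begin{equation}\label{lin}
\begin{split}
\frac1{2a}\int_{\R^n}(\chi_E-\chi_{\CC E})K_\delta(y-x)\,dy
&\le\int_{\R^{n-1}}\Big(g(y')-\frac{x_n}a\Big)K_\delta(y'-x')\,dy'\\
&\quad+CR^{\beta-s}+C(\delta,R)\,a.
\end{split}
\end{equation}
To see this, note that $K_\delta(\cdot-x)$ has half of its mass in
$\{y_n<x_n\}$. Hence the left side equals
$$\frac1a\int(\chi_E-\chi_H)K_\delta(y-x)\,dy
+\frac1a\int(\chi_H-\chi_{\{y_n<x_n\}})K_\delta(y-x)\,dy.$$
By flatness, $E\Delta H$ meets $\p B_r$ in area at most $Car^{n-1+\beta}$ for
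$r\ge1$. So the part of the first term which comes from $\CC B_R$ is at most
$$C\int_R^\infty r^{n-1+\beta}\,r^{-n-s}dr=CR^{\beta-s}.$$
In what remains of the two terms we have $|y_n-x_n|\le C(R)a$, and thus
$$|K_\delta(y-x)-K_\delta(y'-x')|\le C(\delta,R)\,a\,(1+|y'|)^{-n-s}.$$
We may therefore replace $K_\delta(y-x)$ by $K_\delta(y'-x')$ with a total
error $C(\delta,R)a$. Integration in $y_n$ then gives (\ref{lin}).

\smallskip
{\it Step 3: Comparison.} We claim that
\begin{equation}\label{upper}
y_n\le a\,(v(y')+2\eta)\qquad\mbox{for $y\in E\cap B_{1/2}$.}
\end{equation}
By (P2) we can fix $\tau$, and then $\theta\in(0,1/4)$, depending on $\eta$
but not on $R$, so that the function $\psi:=v+3\Lambda w_\tau$ satisfies
$$\psi\le v+\eta\quad\mbox{in $B'_{1/2}$},\qquad
\psi\ge\Lambda\quad\mbox{in $B_1'\setminus B'_{1-2\theta}$}.$$
Also $\psi\ge-\Lambda$ in $B_1'$, and $|D^2\psi|\le C(\eta)$ in
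$B'_{1-\theta}$ by (P1). We take $\delta\le\theta/2$. It suffices to show
that
$$M:=\sup_{y\in\overline E\cap Z}\Big(\frac{y_n}a-\psi(y')\Big)\le\eta.$$

Suppose $M>\eta$. By (\ref{Lambda}) we have $y_n\le\Lambda a$ in
$\overline E\cap Z$. So the expression in the supremum can be positive only
where $|y'|\le1-2\theta$ and $|y_n|\le\Lambda a$, and $M$ is attained at a
point $x\in\overline E$ of this compact region. The graph of $a(\psi+M)$
passes through $x$ and lies above $E\cap Z$. By Theorem \ref{EL}, the left
side of (\ref{lin}) is at least $-C(\eta)\delta^{1-s}$.

Next we bound the right side. For $y'\in B_1'$, the section of $E\cap Z$
above $y'$ has length $1+ag(y')$, and it lies below the height
$a(\psi(y')+M)>-1$. Hence
$$g\le\psi+M\quad\mbox{in $B_1'$},\qquad\mbox{while}\qquad
g=v\le\psi\quad\mbox{outside $B_1'$}.$$
Since $x_n/a=\psi(x')+M$, the integral on the right of (\ref{lin}) is at most
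$$\int_{\R^{n-1}}\big(\psi(y')-\psi(x')\big)K_\delta(y'-x')\,dy'
-M\int_{|y'|\ge1}K_\delta(y'-x')\,dy'.$$
The last integral is at least $c$. The first would vanish with $K$ in place
of $K_\delta$, by (\ref{riesz}). As $K-K_\delta$ is even and supported in
$\overline{B'_\delta}$, Taylor's formula bounds it by
$$C(\eta)\int_{B'_\delta}|z'|^2K(z')\,dz'=C(\eta)\delta^{1-s}.$$
Altogether (\ref{lin}) gives
$$cM\le C(\eta)\delta^{1-s}+CR^{\beta-s}+C(\delta,R)\,a.$$
Choosing $\delta$ small, $R$ large and then $a_0$ small, we get $M\le\eta$.
This contradiction proves (\ref{upper}).

\smallskip
{\it Step 4: The new direction.} The reflection of $\CC E$ across
$\{y_n=0\}$ satisfies the same hypotheses as $E$, and its height function is
$-g$. For this set (\ref{upper}) reads
\begin{equation}\label{lower}
y_n\ge a\,(v(y')-2\eta)\qquad\mbox{for $y\in\CC E\cap B_{1/2}$.}
\end{equation}
Since $0\in\p E$, the two inequalities give $|v(0)|\le2\eta$. Let
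$p:=\nabla v(0)$. By (P1), $|p|\le C$ and
$|v(y')-p\cdot y'|\le2\eta+C|y'|^2$ in $B'_{1/2}$. Define $\tilde\nu$ by
$$H_{\tilde\nu}=\{y_n<a\,p\cdot y'\},$$
so that $|\tilde\nu-e_n|\le Ca$ and
$|y\cdot\tilde\nu|\le|y_n-a\,p\cdot y'|$.

Let $y\in E\Delta H_{\tilde\nu}$. If $|y|<1/2$, then (\ref{upper}) and
(\ref{lower}) give $|y\cdot\tilde\nu|\le a(4\eta+C|y|^2)$. If $|y|\ge1/2$, we
use that $y$ lies in $E\Delta H$ or in $H\Delta H_{\tilde\nu}$, and in both
cases $|y\cdot\tilde\nu|\le Ca|y|^{1+\beta}$. These constants do not depend
on $\eta$, and the proposition is proved. \qed

\subsection{Proof of Theorem \ref{flat}}
Fix $\rho\in(0,1)$ with $C_0\rho^\beta\le\rho^\alpha$, and take
$\eta=\rho^{1+\beta}$. The conclusion of Proposition \ref{improve} then
implies that
\begin{equation}\label{step}
\mbox{$\rho^{-1}E$ is $\rho^\alpha a$-flat in the direction $\tilde\nu$.}
\end{equation}
Let $a\le\min\{a_0,1\}$ be a small constant, to be fixed below, and let
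$r:=a^{1/\beta}/4$.

If $y\in(E\Delta H)\cap B_{1/2}$, then Theorem \ref{density}, applied to $E$
or $\CC E$ in $B_{|y_n|}(y)$, gives $c|y_n|^n\le\eps_0$. We choose $\eps_0$
so small that
\begin{equation}\label{strip}
|y_n|\le ar/2\qquad\mbox{in $(E\Delta H)\cap B_{1/2}$, hence also on
$\p E\cap B_{1/2}$.}
\end{equation}
Let $x\in\p E\cap B_{1/4}$. The set $(E-x)/r$ is a minimizer in $B_2$, and it
is $a$-flat in the direction $e_n$. Indeed, at the points $z$ with
$|z|<1/(4r)$ the required inequality follows from (\ref{strip}), and at the
others it is automatic because $a|z|^\beta\ge1$.

By (\ref{step}) and induction, $(E-x)/(r\rho^k)$ is $a\rho^{k\alpha}$-flat in
a direction $\nu_k$, where $\nu_0=e_n$ and
$|\nu_{k+1}-\nu_k|\le C_0a\rho^{k\alpha}$. So $\nu_k$ converges to a unit
vector $\nu_x$, with $|\nu_k-\nu_x|\le Ca\rho^{k\alpha}$. If $y\in\p E$ and
$r\rho^{k+1}\le|y-x|<r\rho^k$, flatness gives
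$|(y-x)\cdot\nu_k|\le2ar\rho^{k(1+\alpha)}$. Consequently
\begin{equation}\label{taylor}
|\nu_x-e_n|\le Ca,\qquad
|(y-x)\cdot\nu_x|\le Ca\,r^{-\alpha}|y-x|^{1+\alpha}
\quad\mbox{for $y\in\p E\cap B_r(x)$.}
\end{equation}

Consider the cylinder $Q:=B'_{r/4}\times(-r/4,r/4)$, of diameter less than
$r$. We fix $a$ so small that, by (\ref{strip}), every vertical segment of
$Q$ meets $\p E$, and, by (\ref{taylor}), $|y_n-x_n|\le|y-x|/2$ for all
$x,y\in\p E\cap Q$. Then $\p E\cap Q$ is the graph of a Lipschitz function
$\gamma$ on $B'_{r/4}$, and (\ref{taylor}) becomes
$$|\gamma(y')-\gamma(x')-p_{x'}\cdot(y'-x')|\le C|y'-x'|^{1+\alpha}
\qquad\mbox{for all $x',y'\in B'_{r/4}$},$$
with suitable vectors $p_{x'}$. This is the usual pointwise characterization
of $C^{1,\alpha}$ functions. \qed

\section{\bf The size of the singular set}

For a ball $B$ and $h\in\R^n$ we define
$$W_E(h,B):=\big|B\cap\big((E+h)\setminus E\big)\big|\cdot
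\big|B\cap\big(E\setminus(E+h)\big)\big|.$$
This quantity vanishes exactly when $E$ and $E+h$ are ordered by inclusion in
$B$, up to null sets. We bound it from above by minimality, and from below at
singular points.

\begin{prop}\label{slide}{\bf Comparison with translations} \cite{SV,CSV}

If $E$ is a minimizer in $B_1$ and $|h|\le1/16$, then
$$L\Big(B_{5/8}\cap\big((E+h)\setminus E\big),\
B_{5/8}\cap\big(E\setminus(E+h)\big)\Big)\le C|h|^2.$$
\end{prop}

\begin{proof}
Write $\J=\J_{B_1}$. Fix $\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ in
$B_{3/4}$ and $|\nabla\zeta|\le8$. For $|t|\le1$ the map
$x\mapsto x+t\zeta(x)h$ is a diffeomorphism of $\R^n$ which is the identity
outside $B_1$. Let $E_t$ be the image of $E$. By a change of variables,
$\J(E_t)$ is the integral defining $\J(E)$ with the integrand multiplied by
$$m(t):=\left|\frac{x-y}{|x-y|}+t\,\frac{\zeta(x)-\zeta(y)}{|x-y|}\,h\right|^{-n-s}
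\big(1+t\,h\cdot\nabla\zeta(x)\big)\big(1+t\,h\cdot\nabla\zeta(y)\big).$$
We have $m(0)=1$ and $|m''|\le C|h|^2$, uniformly in $x,y$. With
(\ref{energy}) this gives
$$\J(E_1)+\J(E_{-1})\le2\J(E)+C|h|^2.$$
Since $\J(E_{-1})\ge\J(E)$, the set $F:=E_1$ satisfies
$\J(F)\le\J(E)+C|h|^2$. Next, a pointwise comparison of the integrands shows
that
$$2L(F\setminus E,E\setminus F)=\J(E)+\J(F)-\J(E\cup F)-\J(E\cap F).$$
Both $E\cup F$ and $E\cap F$ are competitors for $E$, so the right side is at
most $\J(F)-\J(E)\le C|h|^2$. Finally, $F$ coincides with $E+h$ in $B_{5/8}$.
\end{proof}

\begin{lem}\label{half}
Let $F$ be any set with $\int_{B_1}W_F(h,B_1)\,dh=0$. Then $F$ coincides a.e.
in $B_1$ with $\{x\cdot\nu<b\}$, for some unit vector $\nu$ and some
$b\in[-1,1]$.
\end{lem}

\begin{proof}
The integrand is continuous in $h$. So for each $|h|<1$ the function
$\chi_F(\cdot-h)-\chi_F$ has one sign a.e. in $B_1$. Let $u$ be the
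convolution of $\chi_F$ with a nonnegative mollifier supported in $B_\tau$.
Then $u(\cdot-h)-u$ has one sign in $B_{1-\tau}$, and hence no directional
derivative of $u$ takes both signs there.

If $p$, $q$ are nonzero values of $\nabla u$ in $B_{1-\tau}$ and
$e:=p/|p|-q/|q|$ is not zero, then $e\cdot p>0>e\cdot q$, which is excluded.
Thus all nonzero gradients have the same direction, and in $B_{1-\tau}$ the
function $u$ is a nonincreasing function of $x\cdot\nu_\tau$ for some unit
vector $\nu_\tau$. In this ball $\{u>1/2\}=\{x\cdot\nu_\tau<b_\tau\}$ with
$|b_\tau|\le1$. As $\tau\to0$ these sets converge to $F$ in measure, and we
pass to a subsequence along which $\nu_\tau$ and $b_\tau$ converge.
\end{proof}

\begin{prop}\label{gap}{\bf Lower bound at singular points}

If $E$ is a minimizer in $B_{2r}(x)$ and $x$ is a singular point, then
$$\frac1{|B_r|}\int_{B_r}W_E(h,B_r(x))\,dh\ge cr^{2n}.$$
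\end{prop}

\begin{proof}
By scaling we take $x=0$, $r=1$. If the statement fails, there are minimizers
$E_j$ in $B_2$, singular at $0$, for which the integral tends to zero. By
(\ref{energy}) the functions $\chi_{E_j}$ are bounded in $W^{s,1}(B_2)$, which
embeds compactly in $L^1(B_2)$ (see \cite[Theorem 7.1]{DPV}). So a
subsequence converges in $L^1(B_2)$ to some $\chi_F$, and
$\int_{B_1}W_F(h,B_1)\,dh=0$.

By Lemma \ref{half}, $F=\{x\cdot\nu<b\}$ a.e. in $B_1$. Theorem \ref{density},
applied to $E_j$ and $\CC E_j$, shows that both $F$ and $\CC F$ have positive
measure in every ball centered at $0$. Hence $b=0$, that is
$|(E_j\Delta H_\nu)\cap B_1|\to0$. By Theorem \ref{flat} with $\alpha=s/2$,
the origin is a regular point of $E_j$ for large $j$, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{main}.}
a) If $x$ is regular, then $(E-x)/r$ converges in $L^1(B_1)$ to some $H_\nu$
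as $r\to0$. For each $\alpha<s$ we apply Theorem \ref{flat}, after a
rotation, at a sufficiently small scale $r$.

b) Let $B_r(x_1),\dots,B_r(x_N)$ be a maximal family of disjoint balls with
centers in $\Sigma\cap\overline B_{1/2}$. They are contained in $B_{5/8}$,
and the balls $B_{2r}(x_i)$ cover $\Sigma\cap\overline B_{1/2}$. For two
points of the same ball $B_r(x_i)$ we have $K(x-y)\ge(2r)^{-n-s}$. Thus
Proposition \ref{slide} gives
$$\sum_{i=1}^NW_E(h,B_r(x_i))\le Cr^{n+s}\,r^2\qquad\mbox{for all $|h|<r$.}$$
We average over $h\in B_r$ and use Proposition \ref{gap}. The result is
$cNr^{2n}\le Cr^{n+s+2}$, that is
$$N\le Cr^{2+s-n}.$$
If $n=2$ this forces $N=0$ for small $r$. If $n\ge3$, letting $r\to0$ gives
$\mathcal H^{n-2-s}(\Sigma\cap\overline B_{1/2})\le C$, and in particular
$\mathcal H^{n-2}(\Sigma\cap\overline B_{1/2})=0$. \qed

\medskip
{\it Remark.} By scaling and a countable covering, a minimizer in any open
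set $\Omega$ satisfies $\mathcal H^d(\Sigma)=0$ for all $d\ge n-2$. It
follows that $\mathcal H^d(\p E\cap\Omega)=0$ for all $d>n-1$.

\end{document}
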